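# Markov Persuasion with Lagged History: Undecidability and Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a sender who recommends actions to a stream of short-lived receivers. The actions drive a Markov chain, and each receiver sees its history with a lag of $\ell$ periods. Iyer, Xu and Zu showed that the sender's problem is a linear program when receivers see all of the history or none of it. For intermediate lags, they left open whether an optimal mechanism exists, how much history it needs, and whether it can be computed. We answer these questions for every finite $\ell\ge1$. The sender's value is undecidable even with two actions and a sender who always prefers the same one, and it need not be attained by any mechanism of finite history dependence. Under the unichain and regularity assumptions of that work, no algorithm can even approximate the value: it is undecidable whether it is $0$ or $1$. Approximation becomes possible once receivers' beliefs have full support. Then finite history dependence costs arbitrarily little, and one linear program yields an exactly persuasive $(1-\epsilon)$-optimal mechanism, in time polynomial in $1/\epsilon$ for a fixed lag and number of actions.

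## 1 Introduction

Platforms that advise their users usually know more about current conditions than the users do. The users, however, often know something about the past: a driver may know yesterday's demand, and a host may have seen last month's occupancy. Their actions also change the conditions that later users face. A platform that wants its advice followed must account for both effects.

Iyer, Xu and Zu (2023) model this situation as a Markov persuasion process in which each receiver observes the history with an $\ell$-period lag. With no lag, each receiver's prior is a row of the transition kernel. With no history, it is the invariant distribution. In both cases they reduce the sender's problem to a small linear program, and for long lags they give an approximately optimal mechanism.

A short positive lag behaves differently. A receiver must average over recommendations that she did not see, so the incentive constraints of successive receivers overlap in an unending chain. Iyer, Xu and Zu observe that a mechanism using $k$ periods of history induces beliefs that depend on more than $k$ periods. They leave open whether an optimal mechanism exists and what history it should use. For fixed $k$ they obtain a bilinear program, whose value in their two-state example increases with every $k$ they compute.

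We determine what can and cannot be computed in this model. The paper makes three contributions, each for every finite lag $\ell\ge1$.

1. **Approximation under full support.** Suppose that, when the sender reveals the state, no receiver can rule out a state before hearing her recommendation. Then mechanisms of finite history dependence approach the optimum over all mechanisms. A single linear program gives an exactly persuasive $(1-\epsilon)$-optimal mechanism. For a fixed lag and number of actions, its size is polynomial in the number of states, in $1/\epsilon$, and in two condition numbers (Theorem 1).

2. **Undecidability with two actions.** Exact optimization is impossible even under full support. With two actions and a sender who always prefers action $1$, it is undecidable whether the value exceeds a fixed rational number. In these instances no mechanism of finite history dependence is optimal. For $\ell=1$, all their transition probabilities are positive (Theorem 2).

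3. **No approximation without full support.** Under the unichain and regularity assumptions alone, it is undecidable whether the value is $0$ or $1$. Moreover, finite history dependence can earn $0$ where infinite dependence earns $1$ (Theorem 3).

The boundary between the first and third results is sharp in the following sense. Theorem 1 applies whenever every state can be reached from every state–action pair in exactly $\ell+1$ steps, whatever the sender does. The instances of Theorem 3 have this property with $\ell+2$ steps.

## 2 Literature Survey

Our work belongs to the study of Bayesian persuasion (Kamenica and Gentzkow, 2011) in dynamic environments.

**Markov persuasion.** The closest work is Iyer, Xu and Zu (2023), whose model we adopt. Their approximation theorem uses the robust mechanisms of Zu, Iyer and Xu (2021) and requires a lag that is long relative to the mixing time. Our Theorem 1 applies at lag one when transitions are positive. Gan et al. (2022) and Wu et al. (2022) consider controlled processes in which the receivers' priors are exogenous. In Ely (2017), Renault, Solan and Vieille (2017), and Lehrer and Shaiderman (2022), beliefs are endogenous but actions do not move the state. We are not aware of an earlier undecidability result, or of an approximation scheme at a fixed lag, for the lagged model.

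**Promises and multipliers.** Using promises as state variables goes back to Spear and Srivastava (1987) and Abreu, Pearce and Stacchetti (1990). Bernasconi et al. (2023) discretize promises to compute $\epsilon$-persuasive schemes for a farsighted receiver over a finite horizon. Our linear program uses this idea, but its promises concern the incentives of the next $\ell$ receivers, and it gives exact persuasiveness over an infinite horizon. We also use splitting (Nummelin, 1978), markers (Keane and Smorodinsky, 1979), and Lagrange multipliers as state variables (Marcet and Marimon, 2019).

**Undecidable control problems.** Madani, Hanks and Condon (2003) derive undecidability for partially observed control from probabilistic automata. Our sender observes everything, so that reduction does not apply. Etessami and Yannakakis (2015) simulate an automaton in a recursive decision process by pushing a word onto a stack and reading it back. We borrow this idea. Our model has no stack, and the main step is to show that one Lagrange multiplier can serve as one. Our source problems come from Blondel and Canterini (2003) and Halava and Harju (2006). The comparison of two words through a squared difference is classical; see Rote (2024) for its history.

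## 3 Model

There are finite sets $\Omega$ of states and $A$ of actions, and $\mathcal X=\Omega\times A$. In period $t\in\mathbb Z$, the state $\omega_t$ is drawn from $p(\cdot\mid x_{t-1})$. The sender sees it, together with the history $h_t=(x_s)_{s<t}$, and recommends $a_t$ to a new receiver. We write $x_t=(\omega_t,a_t)$. The receiver obtains $u(x_t)$ and the sender obtains $v(x_t)\in[0,1]$. In algorithmic statements, all data are rational.

### 3.1 Signaling Mechanisms

A *mechanism* maps $(h_t,\omega_t)$ to a distribution over $A$. It has *window* $k$ if it uses only $\omega_t$ and the last $k$ pairs. These mechanisms form the set $\Sigma_k$, and $\Sigma=\bigcup_k\Sigma_k$.

An *outcome* is a stationary law of $(x_t)$ with $\mathbf P(\omega_t=\omega\mid h_t)=p(\omega\mid x_{t-1})$. Its *payoff* is $\mathbf E[v(x_t)]$. Every outcome is generated by a mechanism, namely the conditional law of $a_t$ given $(h_t,\omega_t)$. That mechanism need not lie in $\Sigma$.

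Fix a best response $a_\omega$ for each state $\omega$. The sender *reveals* in period $t$ if she recommends $a_{\omega_t}$. Let $P_f(\omega,\omega')=p(\omega'\mid\omega,a_\omega)$.

### 3.2 Beliefs and Persuasiveness

In the information model $\Phi_\ell$, receiver $t$ sees $h_{t-\ell}$ and her own recommendation. Let $\partial u(\omega,b,b')=u(\omega,b)-u(\omega,b')$. For each of the $m<|A|^2$ ordered pairs $(b,b')$ for which this function of $\omega$ is not identically zero, put
$$g_{b,b'}(\omega,a)=\mathbf 1\{a=b\}\,\frac{\partial u(\omega,b,b')}{\max_{\omega'}|\partial u(\omega',b,b')|}.$$
Thus $g(x)\in[-1,1]^m$. An outcome is *persuasive* if, coordinatewise,
$$\mathbf E[g(x_t)\mid h_{t-\ell}]\ge0\quad\text{almost surely.}\tag{1}$$

We use two facts repeatedly. First, $g(x_t)\ge0$ whenever the sender reveals. Second, if (1) holds when the receiver is given extra information, then it holds without that information. We may therefore let the sender randomize privately, and check (1) after disclosing any part of her randomization.

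### 3.3 Sender's Persuasion Problem

Let $\mathsf{OPT}(\Phi_\ell)$ be the supremum of payoffs of persuasive outcomes generated by mechanisms in $\Sigma$. This is the value studied by Iyer, Xu and Zu. (When a mechanism has several invariant laws, they select the sender's favorite. Our constructions in $\Sigma$ are persuasive under that law, so the selection affects none of our statements.) Let $\mathsf{OPT}^*(\Phi_\ell)\ge\mathsf{OPT}(\Phi_\ell)$ be the supremum over all persuasive outcomes.

**Proposition 1.** *The supremum $\mathsf{OPT}^*(\Phi_\ell)$ is attained.*

Indeed, the outcomes form a weakly compact set, on which the payoff is continuous. Condition (1) says that $\mathbf E[g(x_t)\mathbf 1_E]\ge0$ for every cylinder event $E$ determined by $h_{t-\ell}$, so it is a closed condition. Always revealing satisfies it.

The first two assumptions below are those of Iyer, Xu and Zu. The third is ours.

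**Assumption 1 (Unichain).** Every stationary Markov policy induces an irreducible, aperiodic chain on $\Omega$.

**Assumption 2 (Regularity).** Each action is a best response on a set of beliefs with nonempty interior relative to $\Delta(\Omega)$.

**Assumption 3 (Full support).** The distributions $q_x=p(\cdot\mid x)P_f^{\ell}$, for $x\in\mathcal X$, satisfy $p_*:=\min_{x,\omega}q_x(\omega)>0$.

Here $q_x$ is the prior of a receiver whose last observed pair is $x$, if the sender has revealed ever since. Assumption 3 holds at every lag if $p>0$. Under Assumption 1, it holds at all sufficiently large lags.

## 4 Approximately Optimal Persuasion under Full Support

Until Proposition 2, we impose Assumptions 1–3. Let $\gamma\le1$ be the largest number such that for each $x$ there is a one-period scheme $\sigma^x:\Omega\to\Delta(A)$ with
$$\sum_{\omega,a}q_x(\omega)\,\sigma^x(a\mid\omega)\,g(\omega,a)\ge\gamma\quad\text{in every coordinate.}$$
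The number $\gamma$ and these schemes are found by linear programming.

We have $\gamma>0$. To see this, choose for each $a$ a belief $\eta_a$ in the interior of the set where $a$ is a best response. Each nonzero function $\partial u(\cdot,a,a')$ has strictly positive mean under $\eta_a$. Now recommend each $a$ jointly with each $\omega$ with probability $p_*\eta_a(\omega)/|A|$, and reveal on the remaining mass.

### 4.1 Entering the Optimal Outcome

An optimal outcome may rely on beliefs that it has itself produced, so the sender cannot simply switch to it. Our first lemma shows that she can enter it at bounded cost.

A *plan from* $x_0$ is a law of $(x_1,x_2,\dots)$ that follows the kernel $p$ and satisfies
$$\mathbf E[g(x_t)\mid x_0,\dots,x_{\max(t-\ell-1,\,0)}]\ge0\quad\text{for all }t\ge1.$$

**Lemma 1.** *Let $C=2(\ell+1)(2\ell+1)/(\gamma p_*)$. From every $x_0$ there is a plan satisfying*
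$$\mathbf E\sum_{t=1}^Tv(x_t)\ge(T-C)\,\mathsf{OPT}^*(\Phi_\ell)\quad\text{for all }T.$$

With small probability, the sender secretly starts a copy of the optimal outcome. Otherwise she gives the receivers strict incentives. These outweigh any harm from the secret switch until the lag has passed.

### 4.2 Finite Windows and a Linear Program

We next equip the sender with a memory $G=(G_1,\dots,G_\ell)$, where $G_j\in\mathbb R^m$ is a promised lower bound on the expected value of $g$ in $j$ periods. For $\delta>0$, let $\mathcal Y$ consist of the pairs $y=(x,G)$ in which all entries of $G$ lie in $\delta\mathbb Z\cap[-2,1]$. Write $y'=(x',G')$ and $x'=(\omega',a')$, and use the conventions $G'_0=g(x')$ and $G_{\ell+1}=0$. The program $\mathsf{LP}(\delta)$ chooses a probability distribution $z$ on $\mathcal Y^2$:
$$\begin{aligned}\max_z\quad&\sum_{y,y'}z(y,y')\,v(x')\\ \text{subject to}\quad&\sum_{y'}z(y,y')\,(G'_{j-1}-G_j)\ge0&&\text{for all }y\text{ and }1\le j\le\ell+1,\\ &\sum_{y'}z(y,y')\,\big(\mathbf 1\{\omega'=\omega\}-p(\omega\mid x)\big)=0&&\text{for all }y,\omega,\\ &\sum_{y'}z(y,y')=\sum_{y'}z(y',y)&&\text{for all }y.\end{aligned}$$
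A feasible $z$ defines a finite-state mechanism, started from the marginal of $z$. In memory state $y$, on seeing $\omega'$, it draws $(a',G')$ with probability proportional to $z(y,y')$.

**Theorem 1.** *Let $\ell\ge1$, and suppose Assumptions 1–3 hold.*

*(i) $\mathsf{OPT}(\Phi_\ell)=\mathsf{OPT}^*(\Phi_\ell)$. For a fixed instance, a window polynomial in $1/\epsilon$ suffices to come within $\epsilon$ of this value.*

*(ii) Let $0<\epsilon<1$ and $\delta=\gamma\epsilon/(2\ell(C+\ell+1))$. An optimal solution of $\mathsf{LP}(\delta)$ defines a persuasive mechanism with payoff at least $(1-\epsilon)\mathsf{OPT}(\Phi_\ell)$. For fixed $|A|$ and $\ell$, it is computed in time polynomial in the input length, $1/\epsilon$, $1/\gamma$ and $1/p_*$.*

Part (i) overcomes the mismatch of dependencies described in the introduction. The sender restarts her plan $\ell$ periods after a rare pattern of states occurs. Every receiver therefore knows when the current plan began, and the earlier history is irrelevant to her. Part (ii) creates a small amount of slack in every constraint and uses it to absorb the rounding of promises.

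If the rows of the kernel are comparable, the running time can be made independent of the lag and polynomial in the number of actions. The next result needs none of Assumptions 1–3.

**Proposition 2.** *Suppose $p(\omega\mid x)\ge\kappa\,p(\omega\mid x')$ for all $\omega,x,x'$, where $\kappa>0$. At any lag, a persuasive finite-state mechanism with payoff at least $(1-\epsilon)\mathsf{OPT}^*(\Phi_\ell)$ is obtained from $|\mathcal X|$ linear programs of size $|\mathcal X|^{O(1/(\kappa\epsilon))}$.*

Appendix A contains the proofs for this section.

## 5 Undecidability of Optimal Persuasion

### 5.1 Two Undecidable Sign Problems

Both of our reductions start from the same object. A *series* of dimension $n$ consists of rational matrices $N_0,N_1\in\mathbb Q^{n\times n}$ and vectors $b_0,b_1\in\mathbb Q^n$, with all entries at most $10^{-9}/n$ in absolute value. By contraction, there is a unique bounded function $H:\{0,1\}^{\mathbb N}\to\mathbb R^n$ satisfying
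$$H(iw)=N_iH(w)+b_i,$$
where $iw$ is the word $w$ with the letter $i$ placed in front. The function $H$ is continuous, and $\|H\|_\infty\le2\cdot10^{-9}$. Let $R=H_1$ be its first coordinate.

**Lemma 2.** *There is an $n_0$ such that, for series of dimension $n_0$, it is undecidable whether $\max R>0$, and also undecidable whether $\max R<0$.*

### 5.2 Exact Optimization with Two Actions

Write $r^+=\max(r,0)$.

**Theorem 2.** *Fix $\ell\ge1$. There are a rational constant $\theta$ and a polynomial-time map from series to instances with the following properties. Each instance has $A=\{0,1\}$ and $v(\omega,a)=a$, and satisfies Assumptions 1–3. If $\ell=1$, all its transition probabilities are positive. For a series of dimension $n$ and a uniformly random infinite word $w$,*
$$\mathsf{OPT}(\Phi_\ell)=\theta+\frac{5\cdot10^{-15}}{n}\,\mathbf E[R(w)^+].\tag{2}$$
*Moreover:*

*(i) It is undecidable whether $\mathsf{OPT}(\Phi_\ell)>\theta$, even with $\Omega$ and $u$ fixed.*

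*(ii) In none of these instances does a mechanism in $\Sigma$ attain $\mathsf{OPT}(\Phi_\ell)$.*

*(iii) For $\ell=1$, computing the value to an accuracy $\epsilon$ given in binary is #P-hard, even when $1/p_*$ and $1/\gamma$ are polynomially bounded.*

Taking the zero series of dimension one gives an explicit instance with 36 states, lag one, and no optimal mechanism in $\Sigma$. Part (iii) shows that the polynomial dependence on $1/\epsilon$ in Theorem 1 cannot become polylogarithmic unless $\mathrm{FP}=\#\mathrm P$.

The idea is easiest to see at lag one. Let $\lambda_t$ be the Lagrange multiplier of receiver $t$'s constraint. Recommending action $1$ in period $t$ changes that receiver's incentives. Through the transition, it also changes the incentives of receiver $t+1$. If the sender randomizes, she must be indifferent, and this forces an affine relation between $\lambda_t$ and $\lambda_{t+1}$.

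We choose these relations so that they push or pop one digit of $\lambda_t$. The multiplier then stores an arbitrarily long random word. Other states read its digits and evaluate the series. Finally, one state offers the sender an option worth a positive multiple of $R(w)$, which she exercises exactly when $R(w)>0$.

### 5.3 Approximation without Full Support

Under Assumption 3, the value can be computed to any accuracy. Our last theorem shows that this fails without it, whether or not the sender is restricted to $\Sigma$.

**Theorem 3.** *Fix $\ell\ge1$. There are fixed $\Omega$, $A$, $p$ and $v$, and a computable map from series of dimension $n_0$ to receiver utilities, such that Assumptions 1 and 2 hold and*
$$\mathsf{OPT}(\Phi_\ell)=\mathbf 1\{\max R<0\},\qquad\mathsf{OPT}^*(\Phi_\ell)=\mathbf 1\{\max R\le0\}.$$
*Under every mechanism, each state is reached from each state–action pair in exactly $\ell+2$ steps with positive probability.*

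By Lemma 2, no algorithm approximates either value within an additive error below $1/2$, or within any multiplicative factor. The zero series gives $\mathsf{OPT}(\Phi_\ell)=0$ and $\mathsf{OPT}^*(\Phi_\ell)=1$, so finite history dependence can cost the sender everything.

It also follows that no computable function of the instance bounds the window needed for a positive payoff. For each fixed window, the existence of such a mechanism is a finite system of polynomial inequalities, and hence decidable.

In the construction, the sender earns a reward only while receivers remain uncertain about a certain random sign. One unrewarded action lets a later receiver predict that sign, and the loss then repeats forever. To avoid it, the sender's recommendation probabilities must satisfy linear inequalities that track $H$. Appendix B contains the proofs for this section.

## 6 Conclusion

Markov persuasion is a linear program when receivers see all of the history or none of it, and it is undecidable at every finite positive lag. Full support does not restore exact solvability. It does make finite windows nearly optimal and permits approximation with exact incentives. Without it, both conclusions fail.

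Our hard instances have finely tuned parameters, and the results do not say that typical instances are hard. We do not know whether the exponent $m\ell$ in the size of $\mathsf{LP}(\delta)$ is necessary, or how few actions suffice in Theorem 3. Discounted objectives are not treated here.

## A Proofs from Section 4

Let $V=\mathsf{OPT}^*(\Phi_\ell)$. Let $\mu$ be an outcome attaining $V$, and let $\mu(\omega)$ denote its state marginal.

To *launch* $\mu$ in period $s$ means to draw each $a_t$, for $t\ge s$, from its conditional law under $\mu$ given $(x_s,\dots,x_{t-1},\omega_t)$. Given $\omega_s$, the pairs from period $s$ onward then have law $\mu(\cdot\mid\omega_s)$, independently of everything earlier.

### Proof of Lemma 1

Until a launch occurs, divide time into rounds of $2\ell+1$ periods. Number the periods of the current round $1,\dots,2\ell+1$, and call the preceding pair $x_0$. Put $\xi=\gamma/(2\ell+2)\le1/2$. In each round, the sender privately and independently selects one of the following options.

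- *Probe $j$*, with probability $(1-\xi)/(\ell+1)$ for each $j=0,\dots,\ell$. She uses $\sigma^{x_j}$ in period $j+\ell+1$ and reveals in all other periods.
- *Attempt*, with probability $\xi$. She reveals in periods $1,\dots,\ell$. On seeing $\omega_{\ell+1}=\omega$, she launches $\mu$ with probability $p_*\mu(\omega)/q_{x_0}(\omega)\le1$. If she does not launch, she reveals for the rest of the round.

Since $\omega_{\ell+1}$ has law $q_{x_0}$, each round launches with probability $\xi p_*$. Conditional on a launch, the launch state has law $\mu$.

To check incentives, tell each receiver everything that happened in earlier rounds. Suppose a launch occurred in an earlier round, in period $s$. Then the receiver's period $t$ satisfies $t\ge s+\ell+1$, and her constraint follows from the persuasiveness of $\mu$.

Suppose instead that no earlier round launched. Receivers $1,\dots,\ell$ of the round face revelation. Receiver $j+\ell+1$ knows the pairs up to $x_j$. These are independent of the selected option, because all options agree through period $\ell$. Her expected value of $g$ is at least $\gamma$ under probe $j$, at least $0$ under another probe, and at least $-1$ under an attempt. Overall it is at least
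$$\frac{(1-\xi)\gamma}{\ell+1}-\xi\ge0.$$
So we have constructed a plan.

The launch period $s$ satisfies $\mathbf Es\le(2\ell+1)/(\xi p_*)=C$. Conditional on $s$, each period from $s$ onward has expected reward $V$. Earlier rewards are nonnegative, and the bound follows. ∎

### Proof of Theorem 1(i)

If $|\Omega|=1$, the sender's favorite best response is optimal. Assume therefore that $|\Omega|\ge2$.

**Markers.** Choose a simple cycle in the graph of $P_f$. Let $\bar p$ be the product, over its edges $(\omega,\omega')$, of $\max_ap(\omega'\mid\omega,a)$. Then $\bar p<1$. Otherwise some stationary policy would make the cycle closed and deterministic, contrary to Assumption 1.

Call period $s$ a *marker* if the states ending at $s$ traverse this cycle $L$ times from a fixed starting state. Under any mechanism, a given period is a marker with probability at most $\bar p^L$. Under revelation, from any history, the expected wait for a marker is at most exponential in $L$. Let $W$ be this bound plus $\ell$.

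**The mechanism.** Fix integers $T>C$ and $K\ge1$. In period $t$, let $s(t)$ be the last marker no later than $t-\ell-1$. Divide the $KT$ periods following $s(t)+\ell$ into $K$ blocks of length $T$. If $t$ lies in one of these blocks, follow the plan of Lemma 1 from the pair that preceded the block. If $t$ lies in none of them, or the block's history is outside the plan's support, reveal. This mechanism has window at most $KT+\ell+L|\Omega|+1$. Consider any outcome that it generates.

**Incentives.** Receiver $t$ knows $s(t)$. Moreover, $s(t')=s(t)$ for every $t'$ with $s(t)+\ell<t'\le t$. She therefore knows that she faces revelation, or else she knows when her block began and that its plan has run without interruption. In the second case, tell her the history up to the start of the block. The definition of a plan then gives (1).

**Payoff.** Let $\varphi$ be the probability that a block starts in a given period, and let $\varphi_0$ be the probability that a given period is outside all blocks. Then $T\varphi\ge1-\varphi_0$. Spells outside blocks start at least $KT$ periods apart and have expected length at most $W$. Hence $\varphi_0\le W/(KT)$.

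If run to completion, a block earns at least $(T-C)V$ in conditional expectation. Each marker interrupts at most one block, at a cost of at most $T$. The payoff is therefore at least
$$\Big(1-\frac W{KT}\Big)\Big(1-\frac CT\Big)V-T\bar p^{\,L}.$$
Choose $T=O(1/\epsilon)$, then $L=O(\log(1/\epsilon))$, and then $K=O(W/\epsilon)$, so that each of the three losses is at most $\epsilon/3$. The window is polynomial in $1/\epsilon$. ∎

### Proof of Theorem 1(ii)

**Feasible solutions are persuasive.** A feasible $z$ defines a stationary Markov chain $y_t=(x_t,G(t))$ whose pairs follow $p$. Condition on $(y_s)_{s\le t-\ell-1}$ and apply the promise constraints for $j=1,\dots,\ell+1$ in turn. This gives
$$\mathbf E\,g(x_t)\ge\mathbf E\,G_1(t-1)\ge\dots\ge\mathbf E\,G_\ell(t-\ell)\ge0.$$
So the pairs form a persuasive outcome, whose payoff is the objective value of $z$.

**A nearly optimal process with slack.** Put $\eta=\epsilon/(C+\ell+1)$, so that $\eta\ell\le1/2$. At the start of each period $t\ge2$, toss an independent coin with heads probability $\eta$. Treat period $1$ as heads, and fix any $x_0$. After heads in period $s$, and until the next heads, the sender proceeds as follows:

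- she reveals in periods $s,\dots,s+\ell-1$;
- she uses $\sigma^{x_{s-1}}$ in period $s+\ell$;
- she then follows the plan of Lemma 1 from $x_{s+\ell}$.

Let $\mathcal F_t$ record the pairs and coins through period $t$. Given $\mathcal F_t$ and all the coins, the expectation of $g(x_{t+\ell+1})$ is nonnegative in each of the three phases. It is at least $\gamma$ if the last heads up to period $t+\ell+1$ occurred in period $t+1$. Thus
$$\mathbf E[g(x_{t+\ell+1})\mid\mathcal F_t]\ge\gamma\eta(1-\eta)^\ell\ge\gamma\eta/2=\ell\delta.\tag{3}$$
Given the coins, the first $N$ periods from a heads, if uninterrupted, earn at least $(N-\ell-1-C)V$ in expectation. The first $T$ periods contain at most $1+\eta T$ heads in expectation. Hence the lower limit of the expected average reward is at least $(1-\epsilon)V$.

**Rounding.** Let $Z_j(t)=\mathbf E[g(x_{t+j})\mid\mathcal F_t]$. Obtain $G_j(t)$ by rounding $Z_j(t)$ down to $\delta\mathbb Z$ and subtracting $(j-1)\delta$. Then
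$$Z_j(t)-j\delta\le G_j(t)\le Z_j(t)-(j-1)\delta,$$
and $G_j(t)$ lies in the grid because $\ell\delta\le1$. With $G_0(t+1)=g(x_{t+1})$, it follows for $1\le j\le\ell$ that
$$\mathbf E[G_{j-1}(t+1)\mid\mathcal F_t]\ge Z_j(t)-(j-1)\delta\ge G_j(t).$$
Inequality (3) gives $\mathbf E[G_\ell(t+1)\mid\mathcal F_t]\ge0$.

The law of $(y_t,y_{t+1})$ therefore satisfies the promise and transition constraints for each $t\ge1$. Any limit point of the time averages of these laws also satisfies flow balance. Its objective value is at least $(1-\epsilon)V$.

Finally, $|\mathcal Y|=|\mathcal X|\cdot O(1/\delta)^{m\ell}$ and $1/\delta=O(\ell^3/(\gamma^2p_*\epsilon))$. This gives the running time. ∎

### Proof of Proposition 2

The marginal $\mu(\omega)$ is a mixture of rows of $p$, so $p(\omega\mid x)\ge\kappa\mu(\omega)$. In each period before a launch, launch with probability $\kappa\mu(\omega_t)/p(\omega_t\mid x_{t-1})$, and reveal otherwise.

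Given a launch in period $s$ and the entire earlier history, the continuation has law $\mu$. Every receiver from period $s$ onward thus satisfies her constraint even when told these facts. Since $\mathbf Es=1/\kappa$, the conclusion of Lemma 1 holds with $C=1/\kappa$.

Take $T=\lceil1/(\kappa\epsilon)\rceil$. From each $x_0$, the best $T$-period plan solves a linear program in the probabilities of the $|\mathcal X|^T$ paths. Run these plans in consecutive blocks, with a uniformly random phase and an invariant law for the pair preceding each block. The result is an outcome with payoff at least $(1-\epsilon)V$. It is persuasive even for receivers who are told the phase and the history before their block. ∎

## B Proofs from Section 5

### B.1 Proof of Lemma 2

We use two published results.

- *Blondel and Canterini (2003, Theorem 2.1).* Consider rational stochastic matrices $M_0,M_1$ of a certain fixed dimension, an initial distribution $\pi$, a zero–one vector $f$, and a rational cutpoint $c\in(0,1)$. It is undecidable whether some binary word $e$ satisfies $\pi M_ef>c$, where $M_e$ is the corresponding matrix product.
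- *Halava and Harju (2006).* Given nine pairs of words $(U_i,U'_i)$, it is undecidable whether there is an infinite index sequence along which the two concatenations agree, meaning that at every stage one is a prefix of the other.

An instance of the second problem containing an empty word is trivially solvable, so we may take all words to be nonempty. A fixed-length code lets us take their alphabet to be $\{1,2\}$.

We first construct recursions $H(iw)=N_iH(w)+b_i$ over sixteen letters. They will have a fixed dimension $n_1$, after padding with zeros, and entries bounded by any prescribed rational $\eta\in(0,1/n_1)$.

For the first problem, set $H(iw)=\eta M_iH(w)$ for $i=0,1$. For every other letter $i$, set $H(iw)=\eta(f-c\mathbf 1)$. Add the coordinate $R=\pi H$. If $w$ consists of a binary word $e$, then a nonbinary letter, then any tail, we have
$$R(w)=\eta^{|e|+1}(\pi M_ef-c).$$
On purely binary words, $R=0$. So $\max R>0$ exactly when the first problem has a solution.

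For the second problem, repeat pairs until there are sixteen. Let $X(w)$ and $X'(w)$ be the numbers in $[0,1]$ whose base-$B$ expansions are the two infinite concatenations indexed by $w$. Then
$$X(iw)=0.U_i+B^{-|U_i|}X(w),$$
and similarly for $X'$. Hence $X$, $X'$, $X^2$, $XX'$, $X'^2$ and $R=-(X-X')^2$ jointly satisfy affine recursions with coefficients $O(1/B)$. Take $B\ge4$ large enough. Expansions with digits in $\{1,2\}$ are unique, and $R$ attains its maximum. So $\max R<0$ exactly when the second problem has no solution.

To pass to two letters, identify the sixteen letters with $\{0,1\}^4$. Put $n_0=15n_1$, $\eta_0=10^{-9}/n_0$ and $\eta=\eta_0^4$. For each of the fifteen binary words $e$ of length at most three, define $H^e(w)=\eta_0^{-|e|}H(ew)$. Then
$$H^e(iw)=\begin{cases}\eta_0H^{ei}(w)&\text{if }|e|\le2,\\ \eta_0^{-3}\big(N_{ei}H^{\emptyset}(w)+b_{ei}\big)&\text{if }|e|=3.\end{cases}$$
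This is a series of dimension $n_0$. With $R$ listed first, its first coordinate has the same range as before. ∎

### B.2 Proof of Theorem 2

Steps 1–6 treat $\ell=1$. Step 7 extends the result to other lags.

**Step 1: Encoding a stack.** Define four affine maps $L_c(\lambda)=\alpha_c\lambda+\beta_c$:
$$L_0(\lambda)=\frac{21-\lambda}{10},\qquad L_1(\lambda)=\frac{9+\lambda}{10},\qquad L_2(\lambda)=21-10\lambda,\qquad L_3(\lambda)=10\lambda-9.$$
Encode infinite binary words in $[1,2]$ by $\lambda(iw)=L_i(\lambda(w))$. Write $\mathrm{top}(w)$ for the first letter of $w$. Then $\lambda(w)\le1.1$ if $\mathrm{top}(w)=1$, and $\lambda(w)\ge1.9$ if $\mathrm{top}(w)=0$. The maps $L_2$ and $L_3$ invert $L_0$ and $L_1$.

An *operation* $o$ equals $0$, $1$ or $\mathsf{pop}$, with probabilities $0.495$, $0.495$ and $0.01$. The word $o\cdot w$ is obtained by placing $o$ in front of $w$, or by deleting the first letter if $o=\mathsf{pop}$.

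Indices $0$ and $1$ *belong to* operations $0$ and $1$, and indices $2$ and $3$ belong to $\mathsf{pop}$. The *active* index for $(o,w)$ is $o$ if $o\in\{0,1\}$, and $2+\mathrm{top}(w)$ if $o=\mathsf{pop}$. The active index $c$ satisfies
$$L_c(\lambda(w))=\lambda(o\cdot w).$$
Under $\mathsf{pop}$, the other index belonging to $\mathsf{pop}$ satisfies $L_c(\lambda(w))\ge10$.

**Step 2: The instance.** A state is a pair $(o,r)$ of an operation and a *role*. The receiver obtains $0$ from action $0$ and $d(r)$ from action $1$. The operation is drawn independently in each period. After the pair $x=(o,r,a)$, the next role has law $\nu_o+\psi(\cdot\mid x)$. Here $\nu_o$ is a base distribution, and $\psi$ moves mass between roles as in the table below.

Put $W=10^{-3}$, $\tau=10^{-6}$ and $\zeta=\tau/(4n)$. Let $a_c=0$ if $\beta_c>0$, and $a_c=1$ if $\beta_c<0$. A negative mass is moved in the opposite direction.

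| Role $r$ | $d(r)$ | Mass moved by $\psi(\cdot\mid o,r,a)$ |
|---|---|---|
| bad | $-20$ | none |
| free | $0$ | none |
| good | $4$ | none |
| cost | $-1/4$ | none |
| bonus | $0$ | $1/2$ from bad to free |
| claim | $0$ | if $a=0$: $2/3$ from bad to bonus; if $a=1$ and $o=\mathsf{pop}$: $\zeta$ from reader $-1$ to reader $+1$ |
| carrier $c\in\{0,1,2,3\}$ | $\alpha_c/\beta_c$ | $1/(4\lvert\beta_c\rvert)$ from bad to good if $a=a_c$, and from bad to free otherwise |
| reader $\pm j$, $1\le j\le n$ | $-2/3$ | if $o=\mathsf{pop}$: $\pm50N_a(j,k)$ from reader $-k$ to reader $+k$ for each $k$, and $\pm100\,b_a(j)$ from bad to free |

The base distribution $\nu_o$ gives mass $\tau/(2n)$ to each reader, and mass $\tau$ to each remaining role other than bad. It gives an additional $2W$ to cost, and an additional $W|\beta_c|$ to each carrier $c$ belonging to $o$. All remaining mass goes to bad.

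After any of the moves, bad retains mass above $0.3$, and every role has mass at least $\tau/(4n)$. All transition probabilities are thus positive. Since $d$ takes both signs, Assumptions 1–3 hold.

We also have $\mathbf E[d(r_t)\mid h_t]\le4-6<0$. The constraint for action $0$ reads $\mathbf E[a_td(r_t)\mid h_{t-1}]\ge\mathbf E[d(r_t)\mid h_{t-1}]$. Persuasiveness is therefore equivalent to the single condition
$$\mathbf E[a_t\,d(r_t)\mid h_{t-1}]\ge0.\tag{4}$$

In any outcome, define stacks by $w^{t+1}=o_{t-1}\cdot w^t$. Explicitly, $w^t$ lists, most recent first, the letters pushed up to period $t-2$ and not popped by then. Pushes are more likely than pops, so this word is almost surely infinite. It is uniformly distributed, determined by $h_{t-1}$, and independent of $o_{t-1}$. We use $\lambda(w^t)$ as the multiplier of (4).

**Step 3: A dual identity.** Write $\lambda=\lambda(w)$ and $\lambda'=\lambda(w')$. With $\Delta$ as in the next table, define
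$$Q(o,r,a;w,w')=a\big(1+\lambda d(r)\big)+\Delta(o,r,a;w'),\qquad F(r;w,w')=\mathbf E_o\max_aQ(o,r,a;w,w').$$

| Role $r$ | $\Delta(o,r,a;w)$ | Resulting $F(r;w,w')$ |
|---|---|---|
| bad | $0$ | $0$ |
| free, good, cost | $0$ | $1+\lambda d(r)$ |
| bonus | $1/2$ | $3/2$ |
| claim | $1$ if $a=0$; $2\zeta R(w)\mathbf 1\{o=\mathsf{pop}\}$ if $a=1$ | $1+\zeta R(w')^+/50$ |
| carrier $c$ | $(1/4+\lambda\mathbf 1\{a=a_c\})/\lvert\beta_c\rvert$ | a maximum of two affine functions of $(\lambda,\lambda')$ |
| reader $\pm j$ | $\pm100H_j(aw)\mathbf 1\{o=\mathsf{pop}\}$ | $(1-2\lambda/3)^+\pm H_j(\mathrm{top}(w)\,w')$ |

At a reader, $|1-2\lambda/3|\ge4/15$ and $|\Delta|\le2\cdot10^{-7}$. The unique maximizer of $Q$ is therefore $a=\mathrm{top}(w)$, which gives the last entry. At carrier $c$, the definition of $a_c$ gives
$$Q(o,c,a_c;w,w')-Q(o,c,1-a_c;w,w')=\frac{\lambda'-L_c(\lambda)}{|\beta_c|}.\tag{5}$$

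We claim that for every $x=(o,r,a)$,
$$\Delta(x;w)=\sum_{r'}\psi(r'\mid x)\,F(r';w,o\cdot w).\tag{6}$$
For bonus, the right side is $\tfrac12\cdot1$. For claim with $a=0$, it is $\tfrac23\cdot\tfrac32$. For a carrier, it is $(1+4\lambda)/(4|\beta_c|)$ if $a=a_c$, and $1/(4|\beta_c|)$ otherwise. The other nonzero cases have $o=\mathsf{pop}$. Then $\mathrm{top}(w)(o\cdot w)=w$, so
$$F(+k;w,o\cdot w)-F(-k;w,o\cdot w)=2H_k(w).$$
For claim with $a=1$, this gives $2\zeta R(w)$. For reader $\pm j$, it gives $\pm100(N_aH(w)+b_a)_j=\pm100H_j(aw)$. This proves (6).

**Step 4: The upper bound.** Let $w$ be uniform and independent of $o$, and set
$$\rho=\mathbf E\sum_r\nu_o(r)\,F(r;w,o\cdot w).$$
In any persuasive outcome,
$$\begin{aligned}\mathbf E[a_t]&\le\mathbf E\big[a_t\big(1+\lambda(w^t)d(r_t)\big)\big]\\&=\mathbf E[Q(x_t;w^t,w^{t+1})]-\mathbf E[\Delta(x_t;w^{t+1})]\\&\le\mathbf E[F(r_t;w^t,w^{t+1})]-\mathbf E[\Delta(x_{t-1};w^t)]=\rho.\end{aligned}\tag{7}$$
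The first inequality uses (4). The second uses stationarity and the independence of $o_t$ from $(h_t,r_t)$. The last equality follows by conditioning on $h_t$ and applying (6). Equality holds throughout if and only if (4) is tight and $a_t$ maximizes $Q$, almost surely.

In $\rho$, the terms involving $H$ cancel between opposite readers. Since $o\cdot w$ is uniform,
$$\rho=\theta+\frac{\tau\zeta}{50}\,\mathbf E[R(w)^+],$$
where $\theta$ depends neither on the series nor on $n$. This is the right side of (2).

It remains to see that $\theta$ is rational. It is the expectation of a continuous piecewise affine function of $\lambda(w)$ with rational data. Since $\mathbf E\lambda(w)=3/2$, it suffices to show that $\phi(k)=\mathbf E|\lambda(w)-k|$ is rational for rational $k$. Outside $(1,2)$, we have $\phi(k)=|3/2-k|$. In general,
$$\phi(k)=\frac{\phi(L_2(k))+\phi(L_3(k))}{20}.$$
The maps $L_2$ and $L_3$ have integer coefficients, so from a rational $k$ they reach only finitely many points of $(1,2)$. The values of $\phi$ there solve a finite, strictly diagonally dominant rational system.

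**Step 5: Attaining the bound.** In period $t$, write $(o,w)=(o_{t-1},w^t)$. At the active carrier $c$ for $(o,w)$, both actions maximize $Q$, by (5). There the sender recommends $a_c$ with a probability $s(o,w)$, to be determined.

At every other role she recommends a maximizer of $Q$, breaking ties in a fixed way. In particular, she recommends $0$ at bad, $1$ at good and cost, and the same action at all readers. When $o=\mathsf{pop}$, she recommends $1-a_c$ at the inactive carrier $c$ belonging to $\mathsf{pop}$.

We choose $s$ to make (4) tight. Let
$$y(o,w)=\sum_r\nu_o(r)\,d(r)\,\mathbf P(a=1\mid r)$$
under this rule. The additional mass on cost contributes $-W/2$. The additional mass on a carrier $c$ contributes at most $W|\alpha_c|$ in absolute value. The masses of order $\tau$ contribute at most $7\tau$ in total. For an independently drawn operation $o'$, it follows that
$$\big|\mathbf E_{o'}\,y(o',o\cdot w)+W/2\big|\le(0.99\cdot0.1+0.01\cdot20)W+7\tau.\tag{8}$$

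Among the moves in $\psi$, only those to good change $\mathbf E[a\,d(r)]$. Hence
$$\mathbf E[a_{t+1}d(r_{t+1})\mid h_{t+1}]=y(o_t,w^{t+1})+\sum_c\frac{\mathbf 1\{r_t=c,\ a_t=a_c\}}{|\beta_c|}.$$
Because $\psi$ moves no mass to or from a carrier, conditioning on $h_t$ gives
$$\mathbf E[a_{t+1}d(r_{t+1})\mid h_t]=\mathbf E_{o'}\,y(o',o\cdot w)+\sum_c\frac{\nu_o(c)\,\mathbf P(a=a_c\mid c)}{|\beta_c|}.\tag{9}$$
The last sum equals $Ws(o,w)$ plus a term in $[0,2\tau]$.

By (8), the requirement that (9) vanish has the form $s=\tfrac12+\mathcal D(s)$, with $\|\mathcal D(s)\|_\infty\le0.308$. The same coefficient bounds show that $\mathcal D$ has Lipschitz constant at most $0.308$ in the supremum norm. The contraction principle gives a measurable solution $s$ with values in $[0,1]$.

This mechanism has a stationary outcome. Indeed, the operations and stacks are stationary and exogenous, and the role is bad with probability at least $0.3$ whatever the past, so coupling from the past applies. The outcome is persuasive and makes (7) an equality. Thus $\mathsf{OPT}^*(\Phi_1)=\rho$, and Theorem 1(i) yields (2).

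**Step 6: The three consequences.** Since $R$ is continuous and the uniform measure has full support, $\mathbf E[R^+]>0$ if and only if $\max R>0$. The set $\Omega$ and the utility $u$ depend only on $n$. So Lemma 2 gives (i).

For (ii), suppose a mechanism with window $k\ge1$ attains $\rho$. By (7), it almost surely recommends $0$ at bad and $\mathrm{top}(w^t)$ at readers. For $i\in\{0,1\}$, consider the following event:

- the operations ending in period $t-2$ are a push of $i$, then $k$ pushes of $0$, then $k$ pops;
- $o_{t-1}=0$, and the roles in periods $t-k,\dots,t-1$ are all bad;
- $\omega_t$ consists of operation $0$ and reader $+1$.

Both events have positive probability. They have the same last $k$ pairs and the same current state, yet they require $a_t=0$ and $a_t=1$ respectively. This is a contradiction.

For (iii), take a CNF formula with $k\ge2$ variables. Add a dummy clause $*$ that is never satisfied. For each clause $c$ and each $1\le j\le k$, define a coordinate by
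$$H_{c,j}(iw)=\eta\,\mathbf 1\{\text{setting variable }j\text{ to }i\text{ does not satisfy }c\}\,H_{c,j+1}(w),\qquad H_{c,k+1}\equiv1.$$
Add the coordinate $R=H_{*,1}-\sum_{c\ne*}H_{c,1}$, and let $\eta=10^{-9}/n$, where $n$ is the resulting dimension. Then $\eta^{-k}R(w)$ is one minus the number of original clauses violated by the first $k$ letters of $w$. So $\mathbf E[R^+]$ is $(\eta/2)^k$ times the number of satisfying assignments. By (2), polynomially many bits of the value determine that number. Here $1/p_*=O(n)$, and revelation shows that $\gamma\ge p_*/5$.

**Step 7: Larger lags.** For $\ell\ge2$, we interleave $\ell$ copies of the instance. Let $\epsilon_0$ be one third of its smallest transition probability. Define the positive kernel
$$p'(\cdot\mid\omega,a)=\frac{(1-\epsilon_0)\,p(\cdot\mid\omega,a)-\epsilon_0\,p(\cdot\mid\omega,1-a)}{1-2\epsilon_0}.$$
Let $a'_t$ be $a_t$ flipped independently with probability $\epsilon_0$, and draw $\omega_{t+\ell}$ from $p'(\cdot\mid\omega_t,a'_t)$. Averaging over the flip gives back $p(\cdot\mid\omega_t,a_t)$.

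The new state in period $t$ consists of $\omega_t$ and the records $(\omega_s,a'_s)$ for $t-\ell<s<t$. Utilities depend on $\omega_t$ as before. Every new state is reachable in exactly $\ell$ steps under every mechanism, so Assumptions 1–3 hold.

Restrict a persuasive outcome at lag $\ell$ to one residue class of periods modulo $\ell$, and forget the records. The result is a persuasive outcome of the original instance at lag one. Its payoff is therefore at most $\rho$.

Conversely, run the mechanism of Step 5 independently in each class. Within her class, a receiver knows what she knew at lag one, together with the records of the actions she has observed. This leaves (9) unchanged, because $p'$ gives the operations and the carriers the same probabilities as $p$ does. The mean of $d$ also remains negative, because the record of the previous action in her class is unobserved. So the payoff $\rho$ is attained, and (2) and (i) follow.

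For (ii), apply the argument of Step 6 within one class, with $k+\ell$ in place of $k$. In addition, fix all other coordinates in the window and take every role there to be bad. ∎

### B.3 Proof of Theorem 3

**Step 1: A system of linear inequalities.** Append to $H$ a coordinate $Z$ defined by $Z(iw)=(i+Z(w))/4$. It is not constant on any cylinder. Let $n$ be the enlarged dimension, and write the recursion as $H(iw)=T_i(H(w))$. In the supremum norm, $\|H\|\le1$ and each affine map $T_i$ is a $\tfrac12$-contraction.

For $Y=(y,\varrho)$ and $Y'=(y',\varrho')$ in $\mathbb R^{n+1}$, write $Y\to_iY'$ if
$$\|y'-T_i(y)\|\le\varrho'-\varrho/2,\qquad y'_1+2\varrho'\le0,\qquad y_1\le1.\tag{10}$$
We need two facts about this relation.

*(a) If $\max R\le0$, there is a measurable map $Y:\{0,1\}^{\mathbb N}\to[-1,1]^{n+1}$ with $Y(w)\to_iY(iw)$ for all $i,w$. If $\max R<0$, it can be chosen to depend on finitely many letters.*

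For the first statement, take $Y=(H,0)$. For the second, take $y(w)=H(w_1\cdots w_k00\cdots)$ and $\varrho=2^{2-k}$. The values of $H$ on words sharing $k$ initial letters differ by at most $2^{1-k}$. So (10) holds for large $k$.

*(b) Suppose a map $Y$ from finite words to $[-1,1]^{n+1}$ satisfies $Y(e)\to_iY(ie)$ for all $i,e$. Then $\max R\le0$. If, for some $k$, the value $Y(e)$ depends only on the first $k$ letters whenever $|e|\ge k$, then $\max R<0$.*

By induction on $|e|$, the first inequality of (10) gives
$$\|y(e)-H(ew)\|\le\varrho(e)+3\cdot2^{-|e|}$$
for every infinite tail $w$. In particular, $\varrho(e)\ge-3\cdot2^{-|e|}$. For nonempty $e$, the second inequality of (10) then gives
$$R(ew)\le-\varrho(e)+3\cdot2^{-|e|}\le6\cdot2^{-|e|}.$$
Letting $|e|\to\infty$ proves that $\max R\le0$.

Under the additional hypothesis, the same limit gives $\|y(e)-H(ew)\|\le\varrho(e)$ and $R(ew)\le-\varrho(e)$ for all $e$ of length $k$ and all $w$. Since $Z(ew)$ varies with $w$, each of these finitely many radii $\varrho(e)$ is positive. Hence $\max R<0$.

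List the scalar inequalities in (10), for both letters, as
$$\kappa_j+\sum_rA_{jr}Y_r+\sum_rB_{jr}Y'_r\ge0,\qquad j\in J,\tag{11}$$
and let $i_j$ be the letter to which inequality $j$ belongs.

**Step 2: The instance.** The actions are:

- two *rewarded* actions, $+1$ and $-1$;
- a *monitor* $j$ for each $j\in J$;
- two *guesses*, $\oplus$ and $\ominus$.

The sender obtains $1$ from a rewarded action and $0$ otherwise. Put $\hat a=a$ if $a$ is rewarded, and $\hat a=2$ otherwise.

The *roles* are the $n+1$ variable indices $r$, a role $\mathsf{pass}$, and a role $\mathsf{home}_j$ for each $j\in J$. Let $K$ be their number. The state is
$$\omega_t=(e_t,\dots,e_{t-\ell};\ c_{t-1},\dots,c_{t-\ell};\ s_t,\dots,s_{t+\ell};\ k_t).$$
In the transition to period $t+1$, the entries shift and four new ones are drawn, independently given $x_t$:

- $e_{t+1}=(i_{t+1},r_{t+1})$, a uniformly random letter and role;
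- a record $c_t\in\{\pm1\}$ with mean $\hat a_t/4$;
- a fair key $k_{t+1}\in\{\pm1\}$;
- a sign $s_{t+\ell+1}\in\{\pm1\}$, which is fair if $a_t$ is rewarded and equals $k_t$ otherwise.

Whatever the actions, any target state is reached in $\ell+2$ steps with positive probability. To see this, let each required key and each fair sign draw equal the target sign, and let the other draws take their target values. So Assumption 1 holds.

Let $\mathcal B_t(i)$ be the event that $e_t=(i,\mathsf{pass})$ and $e_{t+1}=\dots=e_{t+\ell-1}=(0,\mathsf{pass})$. It has probability $(2K)^{-\ell}$, is independent of $h_t$, and is determined by $\omega_{t+\ell}$. Set $A_{jr}=0$ when $r$ is not a variable index. The receiver's utilities at the state $\omega_{t+\ell}$ are as follows.

| Role $r_{t+\ell}$ | $u(+1)$ | $u(-1)$ | $u(\text{monitor }j)$ |
|---|---|---|---|
| variable $r$ | $0$ | $0$ | $-2(2K)^\ell B_{jr}\mathbf 1\{\mathcal B_t(i_j)\}$ |
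| $\mathsf{pass}$ | $0$ | $-1$ | $-\big[\kappa_j-\sum_rB_{jr}+4Kc_tA_{jr_t}+M(2i_{t+\ell}-1)\big]$ |
| $\mathsf{home}_{j'}$ | $0$ | $M'$ | $(M'+1)\mathbf 1\{j=j'\}$ |

With $\bar u=\max\{u(+1),u(-1)\}$, the guesses give
$$u(\oplus)=\bar u+s_{t+\ell},\qquad u(\ominus)=\bar u-s_{t+\ell}-\tfrac12.$$
Choose $M$ so large that every monitor has negative utility at $\mathsf{pass}$ when $i_{t+\ell}=1$. Choose $M'>1$ so that $((|J|-1)M'-1)/K$ exceeds the absolute value of every entry in the first row of the table.

To verify Assumption 2, we exhibit for each action a belief at which it is the unique best response. Beliefs under which the current sign has mean $-1/4$ give both guesses the value $\mathbf E\bar u-1/4$. Among such beliefs:

- use $\mathsf{pass}$ with current letter $1$ for action $+1$;
- use the uniform distribution over the home roles for action $-1$;
- use $\mathsf{home}_j$ for monitor $j$.

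For the two guesses, use the uniform distribution over the home roles with a known sign.

**Step 3: What the monitors enforce.** For variable indices $r$, define
$$Y_{t,r}=\mathbf E[\hat a_t\mid h_t,\ r_t=r].$$
Receiver $t+\ell$ observes $h_t$. Suppose that, given $h_t$, her recommendation is almost surely rewarded, equals $+1$ at $\mathsf{pass}$, and equals $-1$ at the home roles. Put $Y'=\mathbf E[Y_{t+\ell}\mid h_t,\mathcal B_t(i_j)]$. Then
$$\mathbf E\big[\mathbf 1\{a_{t+\ell}=+1\}\,\partial u(\omega_{t+\ell},+1,j)\ \big|\ h_t\big]=\frac1K\Big(\kappa_j+\sum_rA_{jr}Y_{t,r}+\sum_rB_{jr}Y'_r\Big).\tag{12}$$
Indeed, variable role $r$ contributes $B_{jr}(1+Y'_r)/K$. The role $\mathsf{pass}$ contributes
$$\frac1K\Big(\kappa_j-\sum_rB_{jr}+\sum_rA_{jr}Y_{t,r}\Big),$$
because $c_t$ has conditional mean $\hat a_t/4$ and the term containing $M$ has mean zero. So this receiver's constraint against monitor $j$ is exactly inequality $j$ of (11).

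**Step 4: Mechanisms with payoff one.** Take a map $Y$ as in (a). Recommend $+1$ at $\mathsf{pass}$ and $-1$ at the home roles. At variable role $r$, recommend $\pm1$ with mean $Y_r(i_{t-\ell}i_{t-2\ell}\cdots)$. This generates an outcome with payoff one. We check each deviation.

- Action $+1$ is at least as good as each monitor, by (12).
- Action $-1$ is at least as good as each monitor, by the choice of $M'$. The home roles contribute $((|J|-1)M'-1)/K$ to this constraint, which outweighs the variable roles.
- The recommended action always attains $\bar u$, so switching to the other rewarded action is unprofitable.
- The current sign is fair and independent of the recommendation and of the receiver's information, so neither guess is profitable.

Thus $\max R\le0$ implies $\mathsf{OPT}^*(\Phi_\ell)=1$. If $\max R<0$, the mechanism can be taken in $\Sigma$, and $\mathsf{OPT}(\Phi_\ell)=1$.

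**Step 5: Rewards are all or nothing.** Consider any persuasive outcome, and let $S_t$ indicate that $a_t$ is rewarded.

If $S_{t-1}=0$, then receiver $t+\ell$ knows that $s_{t+\ell}=k_{t-1}$. The matching guess is strictly better than both rewarded actions in every state that she considers possible. Hence $S_{t+\ell}\le S_{t-1}$ almost surely, and stationarity forces equality. The sequence $(S_t)$ therefore has period $\ell+1$, and is almost surely determined by each $h_t$.

On the event $S_{t+\ell}=1$, we have $S_{t-1}=1$, so $s_{t+\ell}$ has mean zero given $h_t$. Adding the constraints of the two rewarded actions against $\oplus$ gives
$$\mathbf E[u(x_{t+\ell})-\bar u(\omega_{t+\ell})\mid h_t]\ge0.$$
The recommendation must then attain $\bar u$ almost surely. So the hypotheses of Step 3 hold, and (11) follows for every $j$.

If also $S_t=0$, then $Y_{t,1}=2$, which violates the last inequality of (10). Thus $S_{t+\ell}\le S_t=S_{t+\ell+1}$. A periodic nondecreasing sequence is constant, so almost surely either all actions are rewarded or none are.

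Suppose the payoff is positive, and condition on the event that all actions are rewarded. This event is shift invariant and is determined by every $h_t$. The conditioned law is therefore a persuasive outcome, generated by the same mechanism, with payoff one. In particular, both values lie in $\{0,1\}$.

**Step 6: Recovering the inequalities.** Take a persuasive outcome with payoff one. For a finite binary word $w=w_1\cdots w_N$, put
$$\mathcal E_t(w)=\bigcap_{j=1}^N\mathcal B_{t-j\ell}(w_j),\qquad Y(w)=\mathbf E[Y_t\mid\mathcal E_t(w)]\in[-1,1]^{n+1}.$$
By stationarity, $Y(w)$ does not depend on $t$. The event $\mathcal B_t(i)$ is independent of $h_t$, and $\mathcal E_t(w)\cap\mathcal B_t(i)=\mathcal E_{t+\ell}(iw)$. Averaging (11) over $\mathcal E_t(w)$ therefore gives $Y(w)\to_iY(iw)$. By (b), $\max R\le0$.

Finally, suppose the outcome is generated by a mechanism with window $k\ge1$. Then $Y_t$ is a function of $x_{t-k},\dots,x_{t-1}$. Condition on $\mathcal E_t(w)$, where $|w|\ge k+1$.

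- All letters and roles appearing in these pairs are determined by $w_1,\dots,w_{k+1}$.
- All actions in periods $t-k-\ell,\dots,t-1$ equal $+1$, since their roles are $\mathsf{pass}$.
- The records in these pairs are independent with mean $1/4$, and the signs and keys are independent and fair.

The conditional law of these pairs, and hence $Y(w)$, depends only on the first $k+1$ letters of $w$. By (b), $\max R<0$. Together with Step 4, this proves both formulas. ∎
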